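\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\oomega}{\overline{\omega}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Rigidity of taut contact circles]{Rigidity of taut contact circles
on the $3$-sphere without their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


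\begin{abstract}
Geiges and Gonzalo showed that a taut contact circle on the $3$-sphere is
determined, up to homothety and diffeomorphism, by its cooriented common
kernel foliation. We give a short direct proof, which uses neither the
classification of contact circles or complex surfaces nor any invariant of
foliations. The main tool is a first order elliptic operator of index zero.
We also obtain brief proofs of their results on transverse holomorphic
structures, on conformal structures of orbifolds and on the Bott invariant.
\end{abstract}

\maketitle

\section{Introduction}
Taut contact circles were introduced and classified by Geiges and
Gonzalo~\cite{gego95}, by way of the Enriques--Kodaira classification of
complex surfaces. The common kernel of such a pair of contact forms is a
transversely holomorphic flow, and these flows were classified by
Brunella~\cite{brun96} and Ghys~\cite{ghys96}. The study of the relation
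between the two structures in \cite{gego16} culminates in a rigidity theorem
\cite[Theorem~7.9]{gego16}: on $S^3$, the cooriented common kernel foliation
determines the homothety class of a taut contact circle up to
orientation-preserving diffeomorphism.

The proof in \cite{gego16} starts from the list of all taut contact circles
on $S^3$ found in~\cite{gego95}, and then tells the members of this list
apart. That requires a description of their leaves, the logarithmic
monodromy, a computation of the Bott invariant, a generalised
Gau{\ss}--Bonnet theorem, and a uniqueness theorem for transverse holomorphic
structures. We know of no other proof in the literature.

Here we prove the rigidity theorem (Theorem~\ref{thm:main}) with none of these
ingredients, by constructing the diffeomorphism. Two taut contact circles
with the same cooriented foliation differ by a complex factor and a Beltrami
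coefficient~$\phi$. The factor is removed by sliding along the leaves. If
$\phi$ does not vanish identically, then $|\phi|^2$ is a non-constant first
integral. This forces the flow to be isometric, and hence linear
(Section~\ref{section:integrals}). For a linear flow we find complex
coordinates in which the contact circle is standard
(Section~\ref{section:linear}). Both steps are applications of one
statement of linear analysis, Proposition~\ref{prop:key}.

Apart from basic differential topology and the maximum principle, we quote
only the following classical facts.
\begin{itemize}
\item[(A)] A smooth conformal structure on a surface has smooth local
isothermal coordinates~\cite{cher55}.
\item[(B)] An elliptic operator $P$ on a closed manifold, acting on smooth
sections, has finite-dimensional kernel and cokernel. Its index depends only
on the principal symbol, and $\ind P^*=-\ind P$; see
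\cite[Chapter~III]{lami89}.
\item[(C)] The isometry group of a closed Riemannian manifold is a compact Lie
group acting smoothly~\cite{myst39}.
\item[(D)] Every smooth effective action of a torus on $S^3$ is smoothly
conjugate to an orthogonal action. See \cite{seif33,orli72} for the circle and
\cite{most57,neum68} for the $2$-torus; no larger torus acts effectively.
\end{itemize}

Some of the ideas we use are not new. The equation for $\phi$, and the
observation that $\phi$ must have a zero, come from \cite[Section~7]{gego16}.
Sliding along leaves for a variable time is used, for a different purpose, at
the end of \cite[Section~6]{gego16}. Proposition~\ref{prop:key} computes the
first cohomology of the sheaf of transversely holomorphic functions. The
cohomology of this sheaf is central to \cite{brun96,ghys96}, where Ghys
obtains a criterion for a flow to be Riemannian from its second cohomology.
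The coordinates in Section~\ref{section:linear} are modelled on the
Riemann--Roch proof that a closed Riemann surface of genus zero is the
projective line. What we contribute is the way of combining these tools so as
to bypass the classification.

We end with short proofs of three further theorems from~\cite{gego16}. The
list of models in \cite{gego95} and \cite[Theorem~4.9]{gego16} is neither used
nor reproved.

\section{Taut contact circles and their kernel flows}
\label{section:prelim}
All objects are smooth, and $M$ is a closed, connected, oriented $3$-manifold.
Let $\omega=\omega_1+\rmi\omega_2$ be a complex $1$-form on $M$ whose real and
imaginary parts are pointwise linearly independent. Let $Y$ be a vector field
spanning $\ker\omega_1\cap\ker\omega_2$. Its flow lines make up the
\emph{common kernel foliation}, which is cooriented by
$\omega_1\wedge\omega_2$. For complex $1$-forms we write $\beta\equiv\beta'$
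if $\beta-\beta'$ is a multiple of~$\omega$.

One calls $\omega$ \emph{formally integrable} if $\omega\wedge\rmd\omega=0$.
This is equivalent to $\rmd\omega=\alpha\wedge\omega$ for some complex
$1$-form~$\alpha$, and also, by contraction with~$Y$, to
\[ L_Y\omega=(f+\rmi g)\,\omega \]
for some real functions $f,g$. In this case we have
\[ \alpha(Y)=f+\rmi g,\qquad \rmd\alpha\wedge\omega=0,\qquad
Y\ip(\omega_1\wedge\rmd\omega_1)=g\,\omega_1\wedge\omega_2. \]

\begin{defn}
A pair of real $1$-forms $(\omega_1,\omega_2)$ is a \emph{taut contact circle}
if the forms $\omega_1\cos t+\omega_2\sin t$, $t\in\R$, are contact forms
that all induce one volume form. A \emph{homothety} multiplies
$\omega=\omega_1+\rmi\omega_2$ by a positive function and a constant of
modulus one. We call two taut contact circles $\omega,\omega'$
\emph{equivalent} if $\Phi^*\omega'=\rho\omega$ for some diffeomorphism $\Phi$
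and some positive function~$\rho$.
\end{defn}

Expanding the volume forms, one sees that the taut contact circles are the
formally integrable $\omega$ with $g$ nowhere zero. For these we always scale
$Y$ so that
\begin{equation}
\label{eqn:normal}
L_Y\omega=(f+\rmi)\,\omega .
\end{equation}

\subsection{Transverse coordinates}
Let $\omega$ be formally integrable. On a small disc transverse to $Y$ we find
by (A) a complex coordinate $\zeta$ such that $\omega$ is a nowhere zero
multiple of~$\rmd\zeta$. Extend $\zeta$ to a flow box by $Y\zeta=0$. The flow
preserves $\omega$ up to a factor, so $\omega$ is a nowhere zero multiple of
$\rmd\zeta$ on the whole box. We call $\zeta$ a \emph{transverse coordinate}.

A \emph{first integral} is a real function $F$ with $YF=0$; locally it is a
function of~$\zeta$. A first integral that is subharmonic in each transverse
coordinate is constant, since the set where it attains its maximum is open and
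closed. A complex function $u$ with $\rmd u\equiv0$ is locally a holomorphic
function of~$\zeta$, so its real and imaginary parts are harmonic. Thus
\begin{equation}
\label{eqn:liouville}
\rmd u\equiv 0\ \text{on $M$}\quad\Longrightarrow\quad u\ \text{is constant}.
\end{equation}

\subsection{Four elementary lemmas}

\begin{lem}
\label{lem:phi}
Let $\omega$ be formally integrable. Any complex $1$-form with the same
cooriented common kernel can be written uniquely as $A(\omega+\phi\oomega)$
with $A$ nowhere zero and $|\phi|<1$. It is formally integrable if and only if
$Y\phi=2\rmi g\phi$. In that case $|\phi|^2$ is a first integral, and
$L_Y(\omega+\phi\oomega)=(f+\rmi g)(\omega+\phi\oomega)$.
\end{lem}

\begin{proof}
The form equals $A\omega+B\oomega$, and it induces the transverse area form
$(|A|^2-|B|^2)\,\omega_1\wedge\omega_2$, so $|A|>|B|$. Formal integrability is
not affected by the factor~$A$. The claims now follow from
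\[ L_Y(\omega+\phi\oomega)=(f+\rmi g)(\omega+\phi\oomega)
+(Y\phi-2\rmi g\phi)\,\oomega.\qedhere \]
\end{proof}

\begin{lem}
\label{lem:gamma}
If $L_Y\omega=\rmi g\omega$, there is a real $1$-form $\gamma$ with
$\rmd\omega=\rmi\gamma\wedge\omega$. Any such form satisfies $\gamma(Y)=g$ and
$Y\ip\rmd\gamma=0$.
\end{lem}

\begin{proof}
Choose a real $1$-form $\gamma_0$ with $\gamma_0(Y)=g$. For some function $q$
we have
$\alpha\equiv\rmi\gamma_0+q\oomega\equiv
\rmi\gamma_0+q\oomega-\overline{q}\omega$,
and the last form is purely imaginary. Contracting
$\rmd\gamma\wedge\omega=0$ with $Y$ shows that the real form $Y\ip\rmd\gamma$
is a multiple of~$\omega$, so it vanishes.
\end{proof}

\begin{lem}
\label{lem:zero}
If $u\colon S^3\to\C$ satisfies $Yu=\rmi\kappa u$ with a real constant
$\kappa\neq0$, then $u$ has a zero.
\end{lem}

\begin{proof}
Otherwise $\arg u$ has a global branch on~$S^3$. It satisfies
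$Y\arg u=\kappa$, which is impossible at its maximum.
\end{proof}

\begin{lem}
\label{lem:cover}
Let $\omega,\omega'$ be taut contact circles on~$S^3$. Any smooth map
$\Phi\colon S^3\to S^3$ with $\Phi^*\omega'=\rho\omega$, $\rho>0$, is a
diffeomorphism. It preserves orientation if $\omega$ and $\omega'$ induce the
same orientation.
\end{lem}

\begin{proof}
We have
$\Phi^*(\omega_1'\wedge\rmd\omega_1')=\rho^2\,\omega_1\wedge\rmd\omega_1$.
This gives the claim about orientations, and it shows that $\Phi$ is a local
diffeomorphism, hence a covering of~$S^3$.
\end{proof}

To produce such maps we slide along a flow. Let $\eta$ be a complex $1$-form
on any manifold, and $V$ a vector field with $\eta(V)=0$ whose flow satisfies
$\psi_t^*\eta=m_t\eta$ for some functions~$m_t$. For a real function $\theta$
set $\Psi(p)=\psi_{\theta(p)}(p)$. The differentials of $\Psi$ and
$\psi_{\theta(p)}$ at $p$ differ by a term with values in $\R V$, so
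\begin{equation}
\label{eqn:slide}
(\Psi^*\eta)_p=m_{\theta(p)}(p)\,\eta_p .
\end{equation}

\section{Closed forms modulo $\omega$}
\label{section:key}
In this section and the next, $\omega$ is a taut contact circle on $S^3$, with
$\rmd\omega=\alpha\wedge\omega$ and $\alpha(Y)=f+\rmi$. The $3$-form
$\rmd\beta\wedge\omega$ depends only on the class of the $1$-form $\beta$
modulo~$\omega$. It vanishes for $\beta=\rmd u$ and for $\beta=\alpha$. We show
that there are essentially no other solutions.

\begin{prop}
\label{prop:key}
If $\beta$ is a complex $1$-form on $S^3$ with $\rmd\beta\wedge\omega=0$, then
\[ \beta\equiv c\,\alpha+\rmd u \]
for some constant $c\in\C$ and some complex function~$u$.
\end{prop}

\begin{proof}
Choose a complex vector field $W$ with $\omega(W)=0$ and $\oomega(W)=1$. The
class of a $1$-form $\beta$ modulo $\omega$ is described by the pair of
functions $(b_1,b_2)=(\beta(Y),\beta(W))$. Define
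\begin{align*}
D_0u&=(Yu,Wu),\\
D_1(b_1,b_2)&=\rmd\beta(Y,W)=Yb_2-Wb_1+\text{terms of order zero}.
\end{align*}
Thus $D_0u$ is the class of $\rmd u$, and
$\rmd\beta\wedge\omega=2\rmi\,D_1(b_1,b_2)\,\omega_1\wedge\rmd\omega_1$. In
particular $D_1D_0=0$. We take adjoints with respect to the volume form
$\omega_1\wedge\rmd\omega_1$ and set $P(u,v)=D_0u+D_1^*v$. Then
\[ P=\begin{pmatrix}Y&\overline{W}\\ W&-Y\end{pmatrix}
+\text{terms of order zero}. \]
At a real covector $\xi\neq0$ the principal symbol has determinant
$\xi(Y)^2+|\xi(W)|^2>0$, so $P$ is elliptic. Since $P^*$ and $-P$ have the
same principal symbol, (B) gives $\ind P=0$.

The images of $D_0$ and $D_1^*$ are orthogonal, so
$\ker P=\ker D_0\oplus\ker D_1^*$. By \eqref{eqn:liouville}, $\ker D_0$
consists of the constants. If $D_1^*v=0$, then
$\int\rmd\beta\wedge\overline{v}\omega=0$ for all~$\beta$, so
$\overline{v}\omega$ is closed by Stokes's theorem. On $S^3$ this means
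$\overline{v}\omega=\rmd u$ for some~$u$, and \eqref{eqn:liouville} gives
$v=0$. Hence $\dim\coker P=\dim\ker P=1$.

If $D_0u+D_1^*v$ lies in $\ker D_1$, then $D_1D_1^*v=0$, and so $D_1^*v=0$.
Therefore $\ker D_1/\operatorname{im}D_0$ injects into $\coker P$, and has
dimension at most one. The class of $\alpha$ in this quotient is not zero,
because $\im\alpha(Y)=1$, whereas $\im(Yu)$ vanishes at a maximum of $\im u$.
So this class spans the quotient.
\end{proof}

\section{Flows with a first integral}
\label{section:integrals}

\begin{prop}
\label{prop:integral}
If $Y$ has a non-constant first integral, then $f=-Y\log\rho$ for some
positive function $\rho$ on~$S^3$. Equivalently,
$L_Y(\rho\omega)=\rmi\rho\omega$.
\end{prop}

\begin{proof}
Let $F$ be the first integral, and write
$\rmd F=k\omega+\overline{k}\oomega$. In a transverse coordinate we have
$k\omega=F_\zeta\,\rmd\zeta$. So $k\omega$ is invariant under the flow, which
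gives
\begin{equation}
\label{eqn:k}
Y\log|k|=-f\quad\text{wherever $\rmd F\neq0$}.
\end{equation}
Moreover, the real $2$-form
\[ \tau=\rmi|k|^2\,\omega\wedge\oomega
=|F_\zeta|^2\,\rmi\,\rmd\zeta\wedge\rmd\overline{\zeta} \]
is closed. Let $\beta$ be a real primitive of~$\tau$. Since
$\tau\wedge\omega=0$, Proposition~\ref{prop:key} gives
\[ \beta=c\,\alpha+\rmd u+v\omega \]
for some constant $c$ and functions $u,v$. Put $r=\im u$. Evaluating on $Y$
and taking imaginary parts, we find
\begin{equation}
\label{eqn:c}
0=\re c+f\im c+Yr.
\end{equation}

By Sard's theorem, $F$ has a non-empty regular level set. On this compact
invariant set the function $r-(\im c)\log|k|$ is bounded. By \eqref{eqn:k} and
\eqref{eqn:c} its derivative along $Y$ is the constant $-\re c$. Hence
$\re c=0$.

Suppose that $c=0$. Then $r$ is a first integral by~\eqref{eqn:c}. As $\beta$
is real, we have $\im(v\omega)=-\rmd r$, that is,
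$v\omega=-2\rmi r_\zeta\,\rmd\zeta$. It follows that
\[ \tau=\rmd(v\omega)
=2r_{\zeta\overline{\zeta}}\,\rmi\,\rmd\zeta\wedge\rmd\overline{\zeta},
\qquad\text{so}\qquad 2r_{\zeta\overline{\zeta}}=|F_\zeta|^2. \]
Thus $r$ is subharmonic, hence constant, and then $F$ is constant as well.
This contradiction shows that $\im c\neq0$. By \eqref{eqn:c} we may take
$\rho=\exp(r/\im c)$.
\end{proof}

We regard $S^3$ as the unit sphere in $\C^2$ and write $\theta_j=\arg z_j$.

\begin{cor}
\label{cor:linear}
If $Y$ has a non-constant first integral, then a diffeomorphism of $S^3$ takes
$Y$ to $a\partial_{\theta_1}+b\partial_{\theta_2}$ for some real numbers
$a,b>0$.
\end{cor}

\begin{proof}
By the proposition we may assume $L_Y\omega=\rmi\omega$. The form $\gamma$ of
Lemma~\ref{lem:gamma} then satisfies $\gamma(Y)=1$ and $L_Y\gamma=0$. So the
flow of $Y$ preserves the Riemannian metric $\gamma^2+\omega_1^2+\omega_2^2$.
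By~(C), its closure in the isometry group is a torus. By (D) we may assume
that this torus lies in the standard maximal torus of $\mathrm{SO}(4)$, so
that $Y=a\partial_{\theta_1}+b\partial_{\theta_2}$. Since $Y$ has no zeros,
$ab\neq0$. Replacing $z_j$ by $\overline{z}_j$ where necessary makes $a$ and
$b$ positive.
\end{proof}

\section{Linear flows}
\label{section:linear}
Fix $a,b>0$ and let $Y=a\partial_{\theta_1}+b\partial_{\theta_2}$. The circles
$C_j=\{z_j=0\}\subset S^3$ are closed orbits of~$Y$. On $\C^2$ we consider
\[ \sigma=az_1\,\rmd z_2-bz_2\,\rmd z_1 . \]
Away from the origin, the kernel of $\sigma$ is the complex line through the
vector $X=(az_1,bz_2)$. This vector is transverse to $S^3$, and $\rmi X=Y$. So
the real and imaginary parts of $\sigma$ are independent on $S^3$, with common
kernel~$\R Y$. Since $L_Y\sigma=\rmi(a+b)\sigma$, they form a taut contact
circle.

\begin{prop}
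\label{prop:linear}
Let $\omega$ be a taut contact circle on $S^3$ with $\omega(Y)=0$ and
$L_Y\omega=\rmi\omega$. Then $a+b=1$, and $\omega$ is equivalent to~$\sigma$.
\end{prop}

\begin{proof}
Write $\omega=A\sigma+B\overline{\sigma}$, where $|A|\neq|B|$ everywhere. The
equation $L_Y\omega=\rmi\omega$ reads
\[ YA=\rmi(1-a-b)A,\qquad YB=\rmi(1+a+b)B. \]
By Lemma~\ref{lem:zero}, $B$ has a zero. Hence $|A|>|B|$ everywhere, so
$\omega$ and $\sigma$ define the same coorientation. As $A$ has no zero, the
same lemma gives $a+b=1$. Below, $\alpha$, the relation $\equiv$ and
transverse coordinates all refer to~$\omega$.

\smallskip
\noindent\textsc{First step:} \emph{an equation for each closed orbit $C_j$.}
Cover $C_1$ by flow boxes $U_k$, $k\geq1$, with transverse coordinates
$\zeta_k$ such that $U_k\cap C_1=\{\zeta_k=0\}$. Add the set
$U_0=S^3\setminus C_1$ with the function $\zeta_0=1$. The quotients
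$\zeta_k/\zeta_l$ extend to nowhere zero functions on $U_k\cap U_l$ with
$\rmd(\zeta_k/\zeta_l)\equiv0$. They define a complex line bundle, which is
smoothly trivial because $H^2(S^3;\Z)=0$. So there are nowhere zero functions
$e_k$ on $U_k$ such that the $e_k\zeta_k$ fit together to a function $s$
on~$S^3$.

On overlaps we have $\rmd e_k/e_k\equiv\rmd e_l/e_l$. A partition of unity
therefore yields a $1$-form $\beta$ on $S^3$ with $\beta\equiv\rmd e_k/e_k$ on
each~$U_k$. It satisfies $\rmd\beta\wedge\omega=0$ and $\rmd s\equiv s\beta$.
By Proposition~\ref{prop:key} we can write $\beta\equiv c\,\alpha+\rmd u$.
Then $w_1=\rme^{-u}s$ satisfies
\[ \rmd w_1\equiv c\,w_1\alpha . \]
This function vanishes exactly on $C_1$, and near each point of $C_1$ it is a
transverse coordinate times a nowhere zero function.

To determine $c$, consider the loops
$t\mapsto(\varepsilon\rme^{\rmi t},\sqrt{1-\varepsilon^2})$ in
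$S^3\setminus C_1$, where $0<\varepsilon\leq1$. At the point $(0,1)$ we have
$\sigma=-b\,\rmd z_1$, so there $\rmd z_1$ and $\rmd w_1$ define the same
coorientation. Hence $w_1$ has winding number $1$ along these loops for
small~$\varepsilon$, and so for all~$\varepsilon$. The loop with
$\varepsilon=1$ is~$C_2$. There $Y=a\partial_{\theta_1}$ and
$Yw_1=\rmi c\,w_1$, so $w_1$ is a constant multiple of
$\rme^{\rmi c\theta_1/a}$. It follows that $c=a$.

The same construction applied to $C_2$ gives a function~$w_2$. Altogether,
\[ \rmd w_1=aw_1\alpha+v_1\omega,\qquad \rmd w_2=bw_2\alpha+v_2\omega \]
for some functions $v_1,v_2$, with $v_j\neq0$ along~$C_j$.

\smallskip
\noindent\textsc{Second step:} \emph{the diffeomorphism.}
Consider the map $w=(w_1,w_2)\colon S^3\to\C^2\setminus\{0\}$, and put
$K=aw_1v_2-bw_2v_1$. Using $a+b=1$, we compute
\[ w^*\sigma=K\omega,\qquad
\rmd(w^*\sigma)=\rmd w_1\wedge\rmd w_2=K\alpha\wedge\omega=K\,\rmd\omega . \]
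Hence $\rmd K\wedge\omega=0$, and $K$ is constant by~\eqref{eqn:liouville}.
Along $C_2$ we have $K=aw_1v_2\neq0$. After dividing $w_1$ by $K$, we obtain
$w^*\sigma=\omega$.

The flow $(z_1,z_2)\mapsto(\rme^{at}z_1,\rme^{bt}z_2)$ of $X$ multiplies
$\sigma$ by~$\rme^t$. Each of its orbits in $\C^2\setminus\{0\}$ meets $S^3$
exactly once, and transversely. Let $\pi\colon\C^2\setminus\{0\}\to S^3$ be
the projection along these orbits. By \eqref{eqn:slide}, $\pi^*\sigma$ is a
positive multiple of~$\sigma$. So $\pi\circ w$ pulls back $\sigma$ to a
positive multiple of~$\omega$, and it is a diffeomorphism by
Lemma~\ref{lem:cover}.
\end{proof}

\section{Rigidity results}
\label{section:rigidity}

\subsection{The common kernel foliation}
We can now prove \cite[Theorem~7.9]{gego16}.

\begin{thm}
\label{thm:main}
Let $\omega,\omega'$ be taut contact circles on $S^3$ that induce the standard
orientation. Suppose that their cooriented common kernel foliations are
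diffeomorphic. Then there are an orientation-preserving diffeomorphism $\Phi$
of $S^3$ and a positive function $\rho$ with $\Phi^*\omega'=\rho\omega$. In
particular, $\Phi$ identifies the two homothety classes.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cover}, any equivalence between $\omega$ and $\omega'$
preserves orientation. So it suffices to show that any two taut contact
circles $\omega,\omega'$ on $S^3$ with the same cooriented foliation are
equivalent.

Scale $Y$ so that $L_Y\omega=(f+\rmi)\omega$. By Lemma~\ref{lem:phi} we have
$\omega'=A\omega''$, where
\[ \omega''=\omega+\phi\oomega,\qquad Y\phi=2\rmi\phi,\qquad
L_Y\omega''=(f+\rmi)\,\omega''. \]
In particular, $\omega''$ is a taut contact circle. Since $S^3$ is simply
connected, we can write $A=|A|\rme^{\rmi\theta}$ with a real
function~$\theta$. The flow $\psi_t$ of $Y$ pulls back $\omega''$ to a
positive multiple of $\rme^{\rmi t}\omega''$. By \eqref{eqn:slide}, the map
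$p\mapsto\psi_{\theta(p)}(p)$ pulls back $\omega''$ to a positive multiple
of~$\omega'$. So $\omega'$ is equivalent to $\omega''$ by
Lemma~\ref{lem:cover}.

If $\phi$ vanishes identically, we are done. Otherwise the first integral
$|\phi|^2$ is not constant, since $\phi$ has a zero by Lemma~\ref{lem:zero}.
By Proposition~\ref{prop:integral} we may multiply $\omega$ and $\omega''$ by
one and the same positive function to achieve $f=0$. By
Corollary~\ref{cor:linear} we may assume that
$Y=a\partial_{\theta_1}+b\partial_{\theta_2}$ with $a,b>0$. Now
Proposition~\ref{prop:linear} shows that $\omega$ and $\omega''$ are both
equivalent to~$\sigma$.
\end{proof}

\subsection{Further consequences}
The remaining statements are Theorems 7.8, 7.3 and 3.3 of~\cite{gego16}. They
were not needed above. The first is the uniformisation theorem for the sphere
$S^2(k_1,k_2)$ with cone points of orders $k_1,k_2$, which is credited to Zhu
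in~\cite{gego16}.

\begin{thm}
For $k_1,k_2\in\N$, any two conformal structures on $S^2(k_1,k_2)$ are related
by an orbifold diffeomorphism.
\end{thm}

\begin{proof}
The orbifold is the quotient of $S^3$ by the group
\[ G=\{(t_1,t_2)\in S^1\times S^1: t_1^{k_2}=t_2^{k_1}\}. \]
The identity component of $G$ is the flow of
$Y=a\partial_{\theta_1}+b\partial_{\theta_2}$, where $a=k_1/(k_1+k_2)$ and
$b=1-a$. A conformal structure on the orbifold lifts to a $G$-invariant one on
$TS^3/\R Y$, which is defined by a unique form
$\omega=\sigma+\phi\overline{\sigma}$ with $|\phi|<1$. For $t\in G$ we have
$t^*\sigma=t_1t_2\sigma$, and so $t^*\omega=t_1t_2\omega$ by uniqueness. In
particular $L_Y\omega=\rmi\omega$, and Proposition~\ref{prop:linear} applies.

In the notation of its proof, $t^*\alpha\equiv\alpha$. Hence the quotient
$q=(w_j\circ t)/w_j$, which extends smoothly over $C_j$, satisfies
$\rmd q\equiv0$ and is constant. On the other circle, $w_j$ is a constant
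multiple of~$z_j$, so $q=t_j$. Thus $\pi\circ w$ is $G$-equivariant. It
descends to an orbifold diffeomorphism taking the given structure to the one
defined by~$\sigma$.
\end{proof}

On $S^3$, the transverse holomorphic structures on a cooriented foliation are
the formally integrable forms defining it, taken up to a nowhere zero factor.

\begin{thm}
Let $\omega$ be the restriction to $S^3$ of one of the forms
\begin{align*}
&az_1\,\rmd z_2-(1-a)z_2\,\rmd z_1, && a\in\C\setminus\R,\\
&(nz_1+z_2^n)\,\rmd z_2-z_2\,\rmd z_1, && n\in\N.
\end{align*}
Then its cooriented common kernel foliation has only one transverse
holomorphic structure.
\end{thm}

\begin{proof}
We have $Y=\mu X$ for a nowhere zero complex function $\mu$, where
$X=(az_1,(1-a)z_2)$ or $X=(nz_1+z_2^n,z_2)$, respectively. In the first case,
$Y|z_1|\neq0$ outside $C_1\cup C_2$. Indeed, otherwise $Y|z_2|$ would vanish
too, and both $\mu a$ and $\mu(1-a)$ would be purely imaginary. In the second
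case $X$ is transverse to $S^3$, so $\mu$ is nowhere real. Hence
$Y\im(z_1/z_2^n)=\im\mu\neq0$ outside~$C_2$. It follows that every non-empty
compact invariant set meets one of the closed leaves $C_1,C_2$ in the first
case, and the closed leaf $C_2$ in the second. So any first integral takes at
most two values, and is constant.

Let $\omega+\phi\oomega$ be formally integrable. By Lemma~\ref{lem:phi},
$|\phi|$ is constant. We conclude as in~\cite{gego16}. If $|\phi|>0$, a global
branch of $\arg\phi$ satisfies $Y\arg\phi=2g$, so $g$ has a zero on every
closed leaf. Scale $Y$ to equal $\partial_{\theta_1}$ on $C_2$ and, in the
first case, $\partial_{\theta_2}$ on~$C_1$. In the first case $g$ equals
$\re(1/a)$ on $C_2$ and $\re(1/(1-a))$ on $C_1$, and these numbers are not
both zero. In the second case $g=(n+1)/n$ on~$C_2$. Hence $\phi=0$.
\end{proof}

Finally, the \emph{Bott invariant} of a formally integrable $\omega$ on $M$ is
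$\int_M\alpha\wedge\rmd\alpha$. Changing $\alpha$ modulo $\omega$, or
multiplying $\omega$ by a nowhere zero function, alters the integrand by an
exact form. The last step in the following proof of the generalised
Gau{\ss}--Bonnet theorem is an argument of Croke--Kleiner and Abbondandolo,
which Geiges relates to the Bott invariant in~\cite{geig20}.

\begin{thm}
Suppose that $\rmd\omega=\rmi\gamma\wedge\omega$ on $M$ with $\gamma$ real.
Then every formally integrable $\omega'$ with the same common kernel has the
same Bott invariant as~$\omega$.
\end{thm}

\begin{proof}
The form $\oomega$ satisfies the same hypothesis and has the same Bott
invariant, so we may assume that the coorientations agree. By
Lemma~\ref{lem:phi} we can scale $\omega'$ so that
$L_Y\omega'=\rmi\gamma(Y)\,\omega'$. By Lemma~\ref{lem:gamma} we have
$\rmd\omega'=\rmi\gamma'\wedge\omega'$ with $\gamma'$ real,
$\gamma'(Y)=\gamma(Y)$ and $Y\ip\rmd\gamma'=Y\ip\rmd\gamma=0$. Then
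\[ \int_M\gamma'\wedge\rmd\gamma'-\int_M\gamma\wedge\rmd\gamma
=\int_M(\gamma'-\gamma)\wedge\rmd(\gamma'+\gamma)=0, \]
because the last integrand is a $3$-form annihilated by~$Y$.
\end{proof}

\end{document}
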